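\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Weyl's inequality for modular hyperbolas]{Weyl's inequality for modular hyperbolas\\ and twisted divisor sums beyond the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a positive integer and let $r$ be coprime to $q$. We prove an analogue of Weyl's inequality, with a power saving, for real polynomial phases of any degree summed over the points of the hyperbola $ab\equiv r \bmod q$. We deduce minor arc bounds for the divisor function up to $X$, twisted by a polynomial phase, in a single arithmetic progression of modulus as large as $X^{1/2+\delta}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q\geq 2$ and $1\leq r\leq q$ be coprime integers, and let
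$$
\mathcal H=\{(a,b)\in\mathbb Z^2:\ 0\leq a,b<q,\ \ ab\equiv r \bmod q\}
$$
be the associated modular hyperbola. For a real polynomial $P(x,y)$ and intervals $I,J\subset[0,q)$ consider the Weyl sum
$$
S(P)=\sum_{(a,b)\in\mathcal H\cap(I\times J)}e(P(a,b)),
$$
where $e(u)=e^{2\pi iu}$. The trivial bound is $|S(P)|\leq q$. Besides $x$ and $y$, the polynomial
$$
z=(xy-r)/q
$$
takes integer values of size at most $q$ on $\mathcal H$. So the natural way to write a polynomial of degree at most $D$ in each variable is
\begin{align}
\label{basis}
P=\sum_{0\leq i,j\leq D}\theta_{ij}B_{ij},\qquad B_{ij}=\begin{cases}x^{i-j}z^j&\text{if }i\geq j,\\ y^{j-i}z^i&\text{if }i\leq j.\end{cases}
\end{align}
The $B_{ij}$ form a basis, since $B_{ij}$ has leading term $q^{-\min(i,j)}x^iy^j$. Our main result says that one coefficient on the minor arcs forces a power saving, exactly as for Weyl sums over an interval.

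\begin{theorem}
\label{thm1}
For every $D\geq1$ there is $\sigma=\sigma(D)>0$ with the following property. Let $P$ be as in \eqref{basis}. Suppose that $|\theta_{ij}-u/v|\leq v^{-2}$ for some $(i,j)\neq(0,0)$ and some coprime integers $u$ and $v\geq1$. Then
$$
S(P)\ll_{D,\varepsilon}q^{1+\varepsilon}\left(\frac1v+\frac{v}{q^{\max(i,j)}}\right)^{\sigma}.
$$
\end{theorem}

No assumption is made on the factorization of $q$. The theorem has the following consequences, in which $d(n)$ is the divisor function and $\sigma$ again denotes a positive number depending only on $D$.

\begin{theorem}
\label{thm2}
Let $f(k)=\alpha_Dk^D+\dots+\alpha_0$ be a real polynomial, and suppose that $|\alpha_j-u/v|\leq v^{-2}$ for some $j\geq1$ and some coprime $u$ and $v\geq1$. Then for all positive integers $q$, $K$ and all $1\leq r\leq q$ coprime to $q$ we have
$$
\sum_{0\leq k\leq K}d(qk+r)e(f(k))\ll_{D,\varepsilon}(qK)^\varepsilon(K+q)\left(\frac1v+\frac v{K^j}\right)^\sigma .
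$$
\end{theorem}

If $X=qK$ and $K^\eta\leq v\leq K^{j-\eta}$, this saves a power of $X$ for every modulus $q\leq X^{1/2+\delta}$, where $\delta=\delta(D,\eta)>0$.

\begin{corollary}
\label{cor1}
With $f$, $j$ and $v$ as in Theorem~\ref{thm2} we have
$$
\sum_{n\leq X}d(n)d(n+1)e(f(n))\ll_{D,\varepsilon}X^{1+\varepsilon}\left(\frac1v+\frac v{X^j}\right)^\sigma .
$$
\end{corollary}

For linear $P$, Theorem~\ref{thm1} follows from the bounds of Kloosterman \cite{Kl}, Weil \cite{We} and Estermann \cite{Es}. This case underlies much of what is known about $\mathcal H$; see the survey \cite{Sh}, and \cite{Te} for irrational frequencies. A phase which is nonlinear in only one coordinate can be removed by differencing in that coordinate. For prime $q$ this is covered by the Gowers norm estimates of Fouvry, Kowalski and Michel \cite{FKM}. Neither method reaches the simplest mixed phase $\theta z$. For typical $\theta$, passing to a rational approximation and completing the sum costs a factor $q^{1/2}$, which is all that Weil's bound saves.

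The same obstacle appears for the divisor function. Without a twist it is equidistributed to moduli $q\leq X^{2/3-\varepsilon}$, by work of Selberg and Hooley (see \cite{Ho}). With a polynomial twist the hyperbola method works for $q\leq X^{1/2-\varepsilon}$. We know of no earlier power saving for a general modulus $q\geq X^{1/2}$ that is valid on all minor arcs, even for linear $f$. For twisted sums on average over smaller moduli see Shao and Ter\"av\"ainen \cite{ST}. The analogous problem in short intervals was solved by Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT}, down to length $X^{1/3+\varepsilon}$. They divide the lattice points near a real hyperbola into long arithmetic progressions. This cannot be done here, since for prime $q$ no three points of $\mathcal H$ are collinear. We do not reach the corresponding exponent $2/3$, and our $\sigma$, though effective, is very small.\\

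We will prove Theorem~\ref{thm1} in an inverse form which is suited to induction. A \emph{cell of modulus} $t$ is the set of $(a,b)\in\mathcal H\cap(I\times J)$ for which $(a,b,z(a,b))$ lies in a prescribed residue class modulo $t$. We call $P$ \emph{$H$-biased} if there is a cell $\mathcal C$ of modulus at most $H$ with
$$
\Bigl|\sum_{(a,b)\in\mathcal C}e(P(a,b))\Bigr|\geq \frac qH.
$$
We call $P$ \emph{$H$-major} if there is an integer $1\leq t\leq H$ with
$$
\|t\theta_{ij}\|\leq Hq^{-\max(i,j)}\qquad\text{for all }(i,j)\neq(0,0).
$$
Here $\|\cdot\|$ is the distance to the nearest integer.

\begin{proposition}
\label{prop}
There is $A=A(D)$ such that, if $q\geq q_0(D,\varepsilon)$ and $H\geq q^\varepsilon$, then every $H$-biased polynomial of the form \eqref{basis} is $H^A$-major.
\end{proposition}

To deduce the theorem, note that for $|\theta-u/v|\leq v^{-2}$, $(u,v)=1$ and $1\leq t\leq M$ we have
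\begin{align}
\label{convert}
\|t\theta\|\leq \frac MN\quad\Longrightarrow\quad \frac1v+\frac vN\geq\frac1{2M}.
\end{align}
This is clear if $v\leq 2M$, and otherwise $\|t\theta\|\geq 1/v-t/v^2\geq 1/(2v)$. Now suppose that $q$ is large and $S(P)\neq0$, and put $H=q^{1+\varepsilon}/|S(P)|$. Then $P$ is $H$-biased, and \eqref{convert} with $M=H^A$ gives Theorem~\ref{thm1} with $\sigma=1/A$.\\

Here is an outline of the proof of the proposition. The hyperbola is permuted by the maps $(a,b)\mapsto(\ell a,\bar\ell b)$ with $(\ell,q)=1$, so we may insert an average over $\ell$ at no cost. For algebraic phases this device goes back to Kloosterman \cite{Kl} and Mordell \cite{Mo}. We use only $\ell$ up to a small power of $q$, and we keep track of the integer representatives. On these the map is
\begin{align}
\label{gamma}
\gamma(x,y)=\left(\ell x-mq,\ \frac{y+nq}{\ell}\right),
\end{align}
where $m=\lfloor \ell a/q\rfloor$, and $0\leq n<\ell$ is determined by $\ell\mid b+nq$. A direct calculation gives
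\begin{align}
\label{zgamma}
z\circ\gamma=z+nx-m\,\frac{y+nq}{\ell}.
\end{align}
For $P=\theta z$, one application of Cauchy's inequality in $\ell$ therefore cancels $z$ and leaves a linear phase.

In general $\gamma$ multiplies a leading monomial $x^iy^j$ by $\ell^{i-j}$. If $i\geq j$ this is a polynomial in $\ell$, and Weyl differencing in $\ell$ removes the monomial. By induction the new phase is major. It remains to get back from the new phase to $P$, and for this we use the integer $n$. As $n$ varies the phase is translated in $y$ by multiples of $q$, and interpolation shows that $q\,\partial P/\partial y$ is major. This controls the mixed terms of $P$. If there are no mixed terms it shows that the dependence on $y$ is essentially through a polynomial modulo $q$, and complete exponential sums finish the proof.

The argument needs the dilations to preserve the range of summation, up to a small loss. A box with sides much shorter than $q$ is moved off itself. This is why the method passes the square root in Theorem~\ref{thm2} only by a small power.

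\section{Weyl sums, complete sums and major polynomials}

Throughout, exponents written $O(1)$ and the positive constants $B$, $C$, $c$ depend only on $D$. Other implied constants may also depend on $\varepsilon$. A star on a sum restricts it to invertible residue classes, and a bar denotes the inverse.

\subsection{Weyl sums in one variable}
We quote two results from Green and Tao \cite[Proposition 4.3 and Lemma 4.5]{GT}.

\begin{lemma}
\label{weyl}
Let $N\geq1$ and $H\geq3$.

(1) Let $f(n)=\sum_{j\leq D}\alpha_jn^j$ be real. If $|\sum_{n\in\mathcal A}e(f(n))|\geq N/H$ for some arithmetic progression $\mathcal A\subset[0,N]$, then there is $1\leq t\leq H^{O(1)}$ with $\|t\alpha_j\|\leq H^{O(1)}N^{-j}$ for $1\leq j\leq D$.

(2) Let $1\leq j\leq D$ and $0<\eta\leq 1/(4H)$. If $\|\alpha n^j\|\leq\eta$ for at least $N/H$ integers $1\leq n\leq N$, then there is $1\leq t\leq H^{O(1)}$ with $\|t\alpha\|\leq H^{O(1)}\eta N^{-j}$.
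\end{lemma}

In \cite{GT} the first part is stated for an initial interval. To reduce to that case we may suppose that $N\geq H^2$, so that $\mathcal A$ has common difference $O(H)$. We then detect the residue class by additive characters, and write the interval as a difference of two initial intervals.

\subsection{Complete exponential sums}
The Weil--Estermann bound shows that a product of two intervals modulo $q$, of lengths $N_1,N_2\leq q$, contains $\varphi(q)N_1N_2/q^2+O(q^{1/2+\varepsilon})$ points of $\mathcal H$, uniformly in $r$ (see \cite{Sh}). A progression whose difference is coprime to $q$ is a dilate of an interval modulo $q$, and dilating only changes $r$. This gives the following count.

\begin{lemma}
\label{count}
If $\mathcal A,\mathcal B\subset[0,q)$ are arithmetic progressions with differences coprime to $q$, then $\mathcal A\times\mathcal B$ contains $O(|\mathcal A||\mathcal B|/q+q^{2/3})$ points of $\mathcal H$.
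\end{lemma}

We need three more standard facts. First, the Fourier coefficients of the indicator function of an arithmetic progression in $\mathbb Z/Q\mathbb Z$ have absolute sum $O(\log 2Q)$.

Secondly, let $G\in\mathbb Z[x]$ have degree at most $D$, and let $w$ be the least common denominator of the non-constant coefficients of $G/Q$. Then
\begin{align}
\label{hua}
\sideset{}{^\star}\sum_{\lambda\bmod Q}e(G(\lambda)/Q)\ll Q^{1+\varepsilon}w^{-1/D}.
\end{align}
Without the star this is Hua's bound \cite[Theorem 7.1]{Va}. The same bound applied to $G(m\lambda)$ shows that the multiples of any $m\mid Q$ contribute $O(m^{-1}Q^{1+\varepsilon}(w/m^D)^{-1/D})$. So \eqref{hua} follows by M\"obius inversion.

Thirdly, for a fixed non-zero $N\in\mathbb Z[x_1,\dots,x_k]$ and a fixed $\rho>0$ there is $\rho'>0$ with
\begin{align}
\label{gcd}
\frac1{w^k}\sum_{\mathbf x\bmod w}\left(\frac{(N(\mathbf x),w)}{w}\right)^\rho\ll_{N,\rho} w^{-\rho'}.
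\end{align}
This is clear for constant $N$, and we induct on $k$. Suppose $N$ has degree $n\geq1$ in $x_k$, with leading coefficient $N_0$. By Konyagin's bound \cite{Ko}, the proportion of $x_k \bmod m$ with $m\mid N(\mathbf x)$ is $O(((N_0,m)/m)^{1/n})$. By induction the proportion of all $\mathbf x$ with $m\mid N(\mathbf x)$ is then $O(m^{-\rho''})$ for some $\rho''>0$. Hence the left side of \eqref{gcd} is $O(\sum_{m\mid w}(m/w)^\rho m^{-\rho''})$, which suffices.

\begin{lemma}
\label{uniform}
Let $G$, $Q$ and $w$ be as in \eqref{hua}. For any real polynomial $f$ of degree at most $D$ and any arithmetic progression $\mathcal A\subset[0,Q)$ we have
$$
\sum_{\substack{a\in\mathcal A\\(a,Q)=1}}e\left(f(a)+\frac{G(\bar a)}Q\right)\ll Q^{1+\varepsilon}w^{-c}.
$$
\end{lemma}

\begin{proof}
Put $\phi(a)=e(G(\bar a)/Q)$ if $(a,Q)=1$, and $\phi(a)=0$ otherwise. Let $s=D+1$. We use the Gowers norm $U^s$ on $\mathbb Z/4Q\mathbb Z$ (see \cite[Chapter 11]{TV}). The sum is at most $4Q\|\phi 1_{\mathcal A}e(f)\|_{U^s}$ in absolute value. A parallelepiped in this group with all its vertices in $[0,Q)$ is a parallelepiped in $\mathbb Z$, so the factor $e(f)$ does not affect the norm. Expanding $1_{\mathcal A}$ in characters, we bound the sum by $O(Q\|\phi\|_{U^s}\log 2Q)$. As $\phi$ has period $Q$, its norm may be computed modulo $Q$.

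Write $G=\sum c_ix^i$. Then $\|\phi\|_{U^s}^{2^s}$ is the average over $(a,\mathbf g)\in(\mathbb Z/Q\mathbb Z)^{s+1}$ of
$$
e\Bigl(\frac1Q\sum_{i=1}^Dc_i\Delta_i(a,\mathbf g)\Bigr),\qquad \Delta_i(a,\mathbf g)=\sum_{\omega\in\{0,1\}^s}(-1)^{|\omega|}(a+\omega\cdot\mathbf g)^{-i},
$$
where the term is zero unless every $a+\omega\cdot\mathbf g$ is a unit. The polynomial
$$
N_i=\Delta_i\prod_\omega(a+\omega\cdot\mathbf g)^i
$$
is non-zero, because the terms of $\Delta_i$ have distinct poles. Choose $i\geq 1$ such that $c_i/Q$ has denominator $w_i\geq w^{1/D}$. Replacing $(a,\mathbf g)$ by $\bar\lambda(a,\mathbf g)$ multiplies each $\Delta_k$ by $\lambda^k$. We average over the units $\lambda$ and apply \eqref{hua}. This bounds $\|\phi\|_{U^s}^{2^s}$ by $O(Q^\varepsilon)$ times the average of $((N_i,w_i)/w_i)^{1/D}$, and \eqref{gcd} completes the proof.
\end{proof}

\subsection{Major polynomials}
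From here to the end of Section~\ref{sep} we assume that $q$ is large and $H\geq q^\varepsilon$. Implied constants, and the quantities $\log q$, $d(q)$ and $q/\varphi(q)$, are then smaller than any fixed power of $H$. All polynomials have degree at most $D$ in each variable. We say \emph{biased} and \emph{major} for $H^{O(1)}$-biased and $H^{O(1)}$-major. A rational number is \emph{small} if its numerator and denominator are at most $H^{O(1)}$ in absolute value. Every polynomial is $q^D$-major, so we may always assume that $H\leq q^c$ with $c$ as small as we need.

Since $xy=r+qz$, the $B_{ij}$ with $i,j\geq0$ form a $\mathbb Z$-basis of the ring $\mathcal R=\mathbb Z[x,y,z]$. With $k=\min(i,j)$ we have
$$
B_{ij}(qx,qy)=q^{\max(i,j)}x^{i-k}y^{j-k}(xy-r/q^2)^k.
$$
So the polynomials $q^{-\max(i,j)}B_{ij}(qx,qy)$ are related to the monomials by a unipotent matrix with bounded entries. Hence the supremum of $|\sum\theta_{ij}B_{ij}|$ on $[0,q]^2$ is comparable with $\max|\theta_{ij}|q^{\max(i,j)}$. It follows that $P$ is major if and only if
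\begin{align}
\label{decomp}
P=\frac Rt+E+\text{constant},\qquad R\in\mathcal R,\quad 1\leq t\leq H^{O(1)},\quad \sup_{[0,q]^2}|E|\leq H^{O(1)}.
\end{align}

\begin{lemma}
\label{closure}
(1) A linear combination of $O(1)$ major polynomials, with small rational coefficients, is major.

(2) If $P$ is major and $\lambda\neq0$, $\mu$, $\nu$ are small rationals, then $P(\lambda x+\mu q,\lambda^{-1}y+\nu q)$ is major.

(3) If $P_0$ is biased and $P$ is major, then $P_0+P$ is biased.
\end{lemma}

\begin{proof}
The first part is immediate from \eqref{decomp}. The substitution in the second part sends $z$ to $z+\lambda\nu x+\lambda^{-1}\mu y+\mu\nu q$. So it sends $R$ into $\mathcal R/t'$ for some $t'\leq H^{O(1)}$. It increases the supremum of $E$ by a factor at most $H^{O(1)}$.

For the third part, subdivide the cell for $P_0$ according to $(a,b,z)\bmod t$, and into squares of side $q/N$. On each of the resulting cells $e(R/t)$ is constant and $E$ varies by at most $H^{O(1)}/N$. Since $|\mathcal H|\leq q$, treating $E$ as constant on each cell causes a total error at most $qH^{O(1)}/N$. We take $N$ to be a large power of $H$ and use the pigeonhole principle.
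\end{proof}

\section{Application of dilations and Weyl differencing}
\label{dil}

Call a non-empty set $\mathcal D\subset\{0,\dots,D\}^2$ \emph{closed} if it is stable under decreasing either coordinate. Let $V(\mathcal D)$ be the real span of the monomials $x^iy^j$ with $(i,j)\in\mathcal D$. It is also the span of the corresponding $B_{ij}$, and it is preserved by the substitutions \eqref{gamma}. We will prove Proposition~\ref{prop} for $P\in V(\mathcal D)$ by induction on $|\mathcal D|$.

In this section we fix a maximal element $(i,j)\neq(0,0)$ of $\mathcal D$ with $i\geq j$. We assume the proposition for the closed set $\mathcal D'=\mathcal D\setminus\{(i,j)\}$. Let $P\in V(\mathcal D)$ be $H$-biased, on a cell $\mathcal C$ of modulus $t\leq H$. Our goal is to show that $\partial P$ is major, where
$$
\partial=q\,\frac{\partial}{\partial y}.
$$

\subsection{Differencing in the dilation parameter}
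Each unit $a \bmod q$ determines a point $(a,b)\in\mathcal H$. Put $F(a)=e(P(a,b))$ if this point lies in $\mathcal C$, and $F(a)=0$ otherwise. Let $L=\lceil H^B\rceil$ with $B$ large, and let $\mathcal L$ be the set of $1\leq\ell\leq L$ coprime to $q$. Then $|\mathcal L|=L\varphi(q)/q+O(d(q))\geq L/H$. The sum of $F(\ell a)$ over $a$ does not depend on $\ell\in\mathcal L$, and so
$$
\frac{qL}{H^2}\leq\sideset{}{^\star}\sum_{a\bmod q}\Bigl|\sum_{\ell\in\mathcal L}F(\ell a)\Bigr|.
$$

Let $s=i-j+1$. By a \emph{cube} we mean a tuple $\boldsymbol\ell=(\ell_\omega)$, indexed by $\omega\in\{0,1\}^s$, with $\ell_\omega=\ell_0+\omega\cdot\mathbf g\in\mathcal L$ for some $\mathbf g\in\mathbb Z^s$. There are at most $L^{s+1}$ cubes. Write $F_\omega=F$ if $|\omega|$ is even, and let $F_\omega$ be the complex conjugate of $F$ otherwise. Differencing $s$ times gives
$$
\Bigl|\sum_{\ell\in\mathcal L}F(\ell a)\Bigr|^{2^s}\leq(2L)^{2^s-s-1}\sum_{\boldsymbol\ell}\prod_\omega F_\omega(\ell_\omega a),
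$$
the right side being real and non-negative. We sum over $a$ and use H\"older's inequality to get
\begin{align}
\label{cubes}
\sum_{\boldsymbol\ell}|\mathfrak S(\boldsymbol\ell)|\gg \frac{qL^{s+1}}{H^{2^{s+1}}},\qquad\text{where}\quad \mathfrak S(\boldsymbol\ell)=\sideset{}{^\star}\sum_{a\bmod q}\ \prod_\omega F_\omega(\ell_\omega a).
\end{align}

Put $\kappa=2^{-s-2}$. For $\omega\neq0$, a given pair $(\ell_0,\ell_\omega)$ occurs in $O(L^{s-1})$ cubes, and $O(L^{2-\kappa})$ pairs have greatest common divisor exceeding $L^\kappa$. Thus all but $O(L^{s+1-\kappa})$ cubes satisfy
$$
\ell_0\geq L^{1/2}\qquad\text{and}\qquad(\ell_0,\ell_\omega)\leq L^\kappa\quad\text{for all }\omega\neq0.
$$
If $B$ is large enough, \eqref{cubes} provides such a cube with
\begin{align}
\label{good}
|\mathfrak S(\boldsymbol\ell)|\geq q/H_1,\qquad H_1=H^{2^{s+1}+1}.
\end{align}
We fix this cube. Let $M$ be the least common multiple of the $\ell_\omega$ with $\omega\neq0$, and let $M_0$ be that of all the $\ell_\omega$. Then
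\begin{align}
\label{ratio}
M_0\leq L^{2^s},\qquad \frac{M_0}M=\frac{\ell_0}{(\ell_0,M)}\geq L^{1/4}.
\end{align}

\subsection{Splitting the sum}
The point of $\mathcal H$ determined by $\ell_\omega a$ is $\gamma_\omega(a,b)$, where $\gamma_\omega$ is the map \eqref{gamma} with parameters $\ell_\omega$, $m_\omega$, $n_\omega$. Cut $[0,q)$ into $O(L)$ intervals $I$ on each of which every $m_\omega=\lfloor\ell_\omega a/q\rfloor$ is constant. The integer $n_\omega$ determines, and is determined by, the class of $b$ modulo $\ell_\omega$.

A \emph{piece} is the set of $(a,b)\in\mathcal H$ with $a$ in one of the intervals $I$ and $b$ in one class modulo $M_0$. A \emph{family} consists of the pieces with a given $I$ and a given class modulo $M$. All the parameters are constant on a piece. Different pieces of a family have different values of $n_0$, while all the other parameters agree.

There are $O(L^{2^s+1})$ pieces. Call a piece \emph{heavy} if its contribution to $\mathfrak S(\boldsymbol\ell)$ has absolute value at least $qL^{-2^s-2}$. The other pieces contribute $O(q/L)$ in total. Since $(M_0,q)=1$, Lemma~\ref{count} shows that a piece has $O(|I|/M_0+q^{2/3})$ points. If every family had at most $D$ heavy pieces, then by \eqref{ratio} we would get
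$$
\mathfrak S(\boldsymbol\ell)\ll\frac qL+\sum_IM\left(\frac{|I|}{M_0}+q^{2/3}\right)\ll \frac q{L^{1/4}}+L^{2^s+1}q^{2/3}.
$$
This contradicts \eqref{good} if $B$ is large and $H\leq q^c$ with $c$ small. We fix such a $B$, so that $L\leq H^{O(1)}$, and we fix a family with $D+1$ heavy pieces.

\subsection{Recovering the derivative}
On a piece, the summand in $\mathfrak S(\boldsymbol\ell)$ vanishes unless $\gamma_\omega(a,b)\in\mathcal C$ for every $\omega$. In that case it equals $e(P^\star(a,b))$, where
$$
P^\star=\sum_\omega(-1)^{|\omega|}P\circ\gamma_\omega\in V(\mathcal D).
$$
By \eqref{gamma} and \eqref{zgamma}, the conditions $\gamma_\omega(a,b)\in\mathcal C$ amount to interval conditions on $a$ and $b$, and to conditions on $(a,b,z)$ modulo $tM_0$. So the support of the summand in a piece is a disjoint union of at most $(tM_0)^3$ cells of modulus $tM_0$. For a heavy piece $P^\star$ is therefore biased.

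As $(i,j)$ is maximal in $\mathcal D$, the coefficient of $x^iy^j$ in $P\circ\gamma_\omega$ is $\ell_\omega^{i-j}$ times that in $P$. Since $s>i-j\geq0$ we have $\sum_\omega(-1)^{|\omega|}\ell_\omega^{i-j}=0$. Hence $P^\star\in V(\mathcal D')$, and for a heavy piece $P^\star$ is major by the induction hypothesis.

Put $\tilde P(x,y)=P(\ell_0x-m_0q,y/\ell_0)$. Within our family we have
$$
P^\star=W+\tilde P(x,y+n_0q)=W+\sum_{k=0}^D\frac{n_0^k}{k!}\,\partial^k\tilde P,
$$
where $W$ and $\tilde P$ do not depend on the piece. This is major for $D+1$ distinct integers $n_0\in[0,L)$. By Lagrange interpolation the coefficient of $n_0$ is a combination of these $D+1$ polynomials with small rational coefficients. So
$$
\partial\tilde P=\ell_0^{-1}(\partial P)(\ell_0x-m_0q,\ y/\ell_0)
$$
is major by the first part of Lemma~\ref{closure}. The second part allows us to undo the substitution. We record what has been proved.

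\begin{lemma}
\label{step}
Let $(i,j)\neq(0,0)$ be a maximal element of a closed set $\mathcal D$, with $i\geq j$. Assume that Proposition~\ref{prop} holds on $V(\mathcal D\setminus\{(i,j)\})$. If $P\in V(\mathcal D)$ is biased, then $\partial P$ is major.
\end{lemma}

\section{Analysis of the phase}
\label{sep}

\subsection{Phases without mixed terms}
Suppose that $P=P_1(x)+P_2(y)$ is biased and that
$$
\partial P=\sum_{j\geq1}jq\theta_{0j}y^{j-1}
$$
is major. We will show that $P$ is major.

There is an integer $T\leq H^{O(1)}$ such that each $\theta_{0j}$ with $j\geq2$ is within $H^{O(1)}q^{-j}$ of a fraction with denominator $Q=Tq$. For $j=1$ this holds trivially. By Lemma~\ref{closure} we may discard the errors and the constant term, and suppose that $P_2=R/Q$ with $R\in\mathbb Z[y]$. After replacing $T$ by a multiple and subdividing the cell, we may also suppose that the cell has modulus $T$. It is then given by
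$$
a\in\mathcal A,\qquad b\in\mathcal B,\qquad ab\equiv r_0\bmod Q,
$$
where $\mathcal A,\mathcal B\subset[0,q)$ are progressions of difference $T$, and $r_0\equiv r\bmod q$.

Write $Q=Q_1Q_2$, where $Q_2$ is the largest divisor of $Q$ coprime to $q$. Then $Q_2\mid T$, and $Q_1$ is a multiple of $q$ with the same prime factors as $q$. The classes of $a$ and $b$ modulo $Q_2$ are fixed and the cell is non-empty. So the congruence modulo $Q_2$ holds automatically, and $e(R(b)/Q)$ is a constant multiple of $e(\bar Q_2R(b)/Q_1)$. Regard $\mathcal B$ as a subset of $\mathbb Z/Q_1\mathbb Z$ and expand
$$
1_{\mathcal B}(b)=\sum_{h\bmod Q_1}c_he\left(\frac{hb}{Q_1}\right),\qquad \sum_h|c_h|\ll\log Q_1,\qquad |c_h|\leq\frac1{Q_1\|hT/Q_1\|}.
$$
Put $G_h(y)=\bar Q_2R(y)+hy$. For some $H_2\leq H^{O(1)}$ we obtain
$$
\frac q{H_2}\leq\sum_h|c_h||U_h|,\qquad U_h=\sum_{\substack{a\in\mathcal A\\(a,q)=1}}e\left(P_1(a)+\frac{G_h(r_0\bar a)}{Q_1}\right).
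$$

The terms with $|U_h|<q/(HH_2)$ contribute at most $q/(2H_2)$. For each remaining $h$, Lemma~\ref{uniform} shows that the non-constant coefficients of $G_h/Q_1$ have least common denominator $w\leq H^{O(1)}$. (The unit $r_0$ does not affect the denominators.) Looking at the linear coefficient, we see that there are at most $H^{O(1)}$ such $h$. One of them therefore has $|c_h|\geq H^{-O(1)}$, and hence
$$
\|hT/Q_1\|\leq H^{O(1)}/q.
$$
For this $h$ both $G_h/Q_1$ and $hy/Q_1$ are major, and so is their difference $\bar Q_2R/Q_1$. Multiplying by $Q_2$ and subtracting an integer polynomial, we find that $R/Q_1$ is major. Dividing by $Q_2$ shows that $P_2$ is major.

For the same $h$, the factor $e(G_h(r_0\bar a)/Q_1)$ in $U_h$ depends only on $a\bmod w$. We split $U_h$ into classes modulo $w$ and remove the condition $(a,q)=1$ by M\"obius inversion. This produces at most $wd(q)$ sums of $e(P_1(a))$ over progressions in $[0,q)$, and one of them has size at least $q/H^{O(1)}$. By Lemma~\ref{weyl}, $P_1$ is major. Thus we have the following.

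\begin{lemma}
\label{base}
If $P=P_1(x)+P_2(y)$ is biased and $\partial P$ is major, then $P$ is major.
\end{lemma}

\subsection{Completing the induction}
Let $P\in V(\mathcal D)$ be biased, and assume the proposition for all smaller closed sets. There is nothing to prove if $\mathcal D=\{(0,0)\}$. The definitions are symmetric in $x$ and $y$, so we are free to interchange the variables.

Suppose first that $(1,1)\notin\mathcal D$, so that $P=P_1(x)+P_2(y)$. By symmetry we may assume that $\mathcal D$ has a maximal element $(i,0)$ with $i\geq1$. Then $\partial P$ is major by Lemma~\ref{step}, and $P$ is major by Lemma~\ref{base}.

Otherwise $\mathcal D$ has a maximal element $(i,j)$ with both coordinates positive, and we may assume that $i\geq j\geq1$. Again $\partial P$ is major. From $\partial x=0$, $\partial y=q$, $\partial z=x$ and $xy=r+qz$ we compute
$$
\partial B_{kl}=\begin{cases}lB_{k,l-1}&\text{if }k\geq l,\\ lqB_{k,l-1}+krB_{k-1,l-2}&\text{if }k<l,\end{cases}
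$$
where terms with a negative index are absent. The second case produces only basis elements whose first index is at most the second. So the coefficient of $B_{i,j-1}$ in $\partial P$ is exactly $j\theta_{ij}$. Since $\max(i,j-1)=\max(i,j)\geq1$, it follows that $\theta_{ij}B_{ij}$ is major. By Lemma~\ref{closure} the polynomial $P-\theta_{ij}B_{ij}$ is biased. It lies in $V(\mathcal D\setminus\{(i,j)\})$, so it is major, and hence so is $P$.

The induction has at most $(D+1)^2$ steps, so the final exponent depends only on $D$. Proposition~\ref{prop} follows, and with it Theorem~\ref{thm1}.

\section{Application to the divisor function}

Let $qK$ be large and $H\geq(qK)^\varepsilon$. Suppose that for some interval $\mathcal K\subset[0,K]$ we have
\begin{align}
\label{large}
\Bigl|\sum_{k\in\mathcal K}d(qk+r)e(f(k))\Bigr|\geq\frac{K+q}H.
\end{align}
We will find an integer $t$ with
\begin{align}
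\label{goal}
1\leq t\leq H^{O(1)},\qquad \|t\alpha_j\|\leq H^{O(1)}K^{-j}\quad(1\leq j\leq D).
\end{align}
We may assume that $H\leq K^c$. Put $Y=K/H^C$ with $C$ large, and write $qk+r=ab$. We split the sum into three ranges: $a\leq Y$; $b\leq Y<a$; and $a,b>Y$. One of them contributes at least $(K+q)/(3H)$ in absolute value.

\subsection{The unbalanced ranges}
The first two ranges are treated alike, and we write $a$ for the variable which is at most $Y$. It is coprime to $q$. For fixed $a$ the variable $k$ runs over an interval in a class $k_a\bmod a$, where $0\leq k_a<a$. After a dyadic subdivision we find $1\leq Z\leq Y$ such that the sum over $k$ has size at least $K/(aH^3)$ for at least $Z/H^3$ integers $a\in(Z/2,Z]$.

Write $k=k_a+am$ and apply the first part of Lemma~\ref{weyl} to the sum over $m$. By the pigeonhole principle there is one $t\leq H^{O(1)}$ such that
\begin{align}
\label{typeI}
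\Bigl\|ta^j\sum_{i\geq j}\binom ij\alpha_ik_a^{i-j}\Bigr\|\leq H^{O(1)}\left(\frac ZK\right)^j\qquad(1\leq j\leq D)
\end{align}
for at least $Z/H^{O(1)}$ integers $a\leq Z$.

We now argue by downward induction on $j$, replacing $t$ by a multiple at each stage. Suppose that $\|t\alpha_i\|\leq H^{O(1)}K^{-i}$ for all $i>j$. Then the terms with $i>j$ in \eqref{typeI} may be dropped, because $a^jk_a^{i-j}K^{-i}\leq(Z/K)^j$. The exponents so far do not depend on $C$, and $Z/K\leq H^{-C}$. So for large $C$ the second part of Lemma~\ref{weyl} applies to $t\alpha_j$, and it gives the required bound for $\alpha_j$. This proves \eqref{goal} in the first two ranges. We fix such a $C$.

\subsection{The balanced range}
Here $Y<a,b\leq2qH^C$. Since the range is non-empty we have
\begin{align}
\label{qK}
q\geq K/(2H^{2C}).
\end{align}
In particular $q$ is large. Let $N=\lceil H^{C+3}\rceil$ and cover the range by squares of the grid $(q/N)\mathbb Z^2$. On each square $k=z(a,b)$ varies by $O(q/H^3)$. We discard the squares containing a solution of $ab\equiv r\bmod q$ with $z(a,b)\notin\mathcal K$. Each lost term has $k$ within $O(q/H^3)$ of an endpoint of $\mathcal K$. As $d(qk+r)\leq H$, the loss is $O(q/H^2+H)$, which is negligible.

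At most $H^{O(1)}$ squares remain. So there is a rectangle on which the sum of $e(f(z(a,b)))$ over $ab\equiv r\bmod q$ has size at least $q/H^{O(1)}$. It lies in $(\mu q,\nu q)+[0,q)^2$ for some integers $0\leq\mu,\nu\leq2H^C$. Thus $f(z(x+\mu q,y+\nu q))$ is biased, and it is major by Proposition~\ref{prop}. By Lemma~\ref{closure} so is $f(z)=\sum\alpha_jB_{jj}$. Together with \eqref{qK} this gives \eqref{goal}. We have now covered all three ranges.

\begin{lemma}
\label{divisor}
If $qK$ is large in terms of $D$ and $\varepsilon$, and $H\geq(qK)^\varepsilon$, then \eqref{large} implies \eqref{goal}.
\end{lemma}

\subsection{Deducing Theorem~\ref{thm2} and Corollary~\ref{cor1}}
Let $\Sigma\neq0$ be the sum in Theorem~\ref{thm2}, and take $H=(qK)^{2\varepsilon}(K+q)/|\Sigma|$. By the divisor bound $H\geq(qK)^\varepsilon$ for large $qK$. The theorem follows from Lemma~\ref{divisor} and \eqref{convert}.

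For the corollary, suppose that the sum has size at least $X/H$, where $H\geq X^\varepsilon$ and $X$ is large. In the same way it is enough to find $t\leq H^{O(1)}$ with $\|t\alpha_j\|\leq H^{O(1)}X^{-j}$, and we may assume that $H\leq X^c$. We write $d(n)$ as the number of factorizations $n=qk$ with $k\geq q$, plus the number with $k>q$. A dyadic subdivision and the divisor bound give $Z\leq X^{1/2}$ with the following property. For at least $Z/H^{O(1)}$ integers $q\in(Z/2,Z]$ there is an interval $\mathcal K\subset[0,X/q]$ such that
$$
\Bigl|\sum_{k\in\mathcal K}d(qk+1)e(f(qk))\Bigr|\geq\frac{X}{qH^{O(1)}}.
$$
We apply Lemma~\ref{divisor} with $K=\lfloor X/q\rfloor\geq q$. By the pigeonhole principle there is one $t\leq H^{O(1)}$ with $\|t\alpha_jq^j\|\leq H^{O(1)}(Z/X)^j$ for at least $Z/H^{O(1)}$ of these $q$. The second part of Lemma~\ref{weyl} now gives the required approximation, and Corollary~\ref{cor1} is proved.

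\end{document}
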